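\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tg}{\tilde g}
\newcommand{\cI}{\mathcal{I}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Convergence of semilinear parabolic flows with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study global non-negative finite energy solutions of $\pa_tu=\Delta u-a_0u+\sum_l a_lu^{p_l}$ in $\R^n$. Restrepo recently proved that they converge when $n\ge3$ and all $p_l<\frac n{n-2}$. We remove every restriction on the dimension and on the exponents $p_l>1$, including the Sobolev bound: each global solution converges in $L^2$ to a single steady state. No boundedness, symmetry or non-degeneracy is assumed. Uniform convergence can fail in only two ways, namely concentration over the zero state at the critical exponent, and convergence to a singular ground state for a discrete set of values of $a_0$. Both occur.
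\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
We consider the large time behavior of non-negative solutions of
\begin{equation}\label{flow}
\pa_tu=\Delta u-f(u)\quad\text{in }(0,\infty)\times\R^n,\qquad u(0,\cdot)=u_0,
\end{equation}
where
\begin{equation}\label{f}
f(s)=a_0s-g(s),\qquad g(s)=\sum_{l=1}^La_ls^{p_l},\qquad a_0,\dots,a_L>0,\quad 1<p_1<\dots<p_L=:p.
\end{equation}
With $F(s)=\int_0^sf$, this is the $L^2$-gradient flow of
\[
J(v)=\int_{\R^n}e(v),\qquad e(v)=\tfrac12|\nabla v|^2+F(v).
\]
Put $p_S=\frac{n+2}{n-2}$ if $n\geq3$ and $p_S=\infty$ otherwise. A \emph{global solution} is a non-negative $u\in C([0,\infty);L^2(\R^n))$ which is a bounded classical solution on $[t_1,t_2]\times\R^n$ whenever $0<t_1<t_2<\infty$. No bound uniform in time is required. For $p\le p_S$ this covers the global solutions given by the $W^{1,2}$ theory. A \emph{ground state} is a positive radial weak solution $\xi\in W^{1,2}\cap L^{p+1}(\R^n)$ of
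\begin{equation}\label{gs}
\Delta\xi=f(\xi).
\end{equation}
It is \emph{regular} if it is bounded and \emph{singular} otherwise. We write $\tau_z[\xi]=\xi(\cdot-z)$.

Restrepo \cite[Theorem 1.1]{R} showed that if $n\ge3$ and $p<\frac n{n-2}$, then a global solution with $u_0\in W^{1,2}$ tends either to zero or, exponentially fast, to one translate of the ground state. The obstruction there is splitting into ground states that drift apart. For $p\ge p_S$ there are further obstructions. A global solution may be unbounded, its energy may concentrate, and its limit points may be singular. Our main result is that convergence holds nevertheless.

\begin{theorem}\label{main}
Let $n\ge1$, let $f$ be any function of the form \eqref{f}, and let $u$ be a global solution of \eqref{flow}. Then there are $x^*\in\R^n$ and a function $\xi$, either zero or a ground state, such that
\begin{equation}\label{L2}
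\lim_{t\to\infty}\|u(t,\cdot)-\tau_{x^*}[\xi]\|_{L^2(\R^n)}=0.
\end{equation}
More precisely, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\xi=0$ and $u(t)\to0$ exponentially fast in $W^{2,2}\cap C^2(\R^n)$.
\item[(ii)] $\xi$ is a regular ground state and \eqref{L2} holds in $W^{2,2}\cap C^2(\R^n)$. If the kernel of $D^2J(\xi)$ is spanned by $\pa_1\xi,\dots,\pa_n\xi$, then for $t\geq1$
\[
J(u(t))-J(\xi)+\|u(t)-\tau_{x^*}[\xi]\|_{W^{2,2}\cap C^2(\R^n)}\le Ce^{-t/C}.
\]
\item[(iii)] $\xi=0$ and $\|u(t)\|_\infty\to\infty$. This requires $p=p_S$ and, in addition, that either $L=1$, or $n=3$ and $p_{L-1}\le3$.
\item[(iv)] $\xi$ is a singular ground state, $J(u(t))\to J(\xi)$, and \eqref{L2} also holds in $C^2_{\rm loc}(\R^n\setminus\{x^*\})$. This requires $p_1<p_S<p$. It also requires that $a_0$ belong to a bounded set, determined by the other parameters, with no accumulation point in $(0,\infty)$.
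\end{enumerate}
\end{theorem}

\begin{remark}(On earlier convergence results)
Convergence for compactly supported data was proved in \cite{FP,CDE}, and for bounded solutions with a general $f$ in \cite{BJP}; see also \cite{FoP}. Bounded radial solutions are treated in \cite{P}. In these works and in \cite{R}, boundedness is either assumed or follows from subcritical growth. In the range of \cite{R} the ground state is unique and non-degenerate \cite[Section 2]{R}, so Theorem \ref{main} contains \cite[Theorem 1.1]{R}. For larger exponents uniqueness can fail \cite{DPG}. The main content of Theorem \ref{main} is the range $p\ge p_S$.
\end{remark}

\begin{remark}(On the critical exponent)
If $p=p_S$, the theorem says that Talenti bubbles never persist on top of a ground state. It also says that all global solutions are bounded if $L\ge2$ and either $n\ge4$ or $p_{L-1}>3$. This is the existence condition of Brezis and Nirenberg \cite{BN}, but here there is no restriction on the energy. For bubbling in the unperturbed critical heat equation see \cite{GV,CDM,WW,KM}.
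\end{remark}

\subsection{Sharpness}
Neither of the last two alternatives can be dropped.

\begin{theorem}\label{sharp}
Alternative {\rm(iii)} occurs for $n=3$ and $f(s)=s-s^5$. Alternative {\rm(iv)} occurs for $n\ge12$ and $f(s)=a_0s-s^q-s^p$, for each $q\in(1,p_S)$, each sufficiently large $p$, and a suitable $a_0$.
\end{theorem}

We do not claim that (iii) and (iv) occur for every $f$ that Theorem \ref{main} allows, and we prove no rates other than those stated.

\subsection{Strategy of the proof}
Since a limit may be degenerate or singular, we linearize around a ground state only to obtain the rate in (ii). Convergence rests on four arguments.
\begin{enumerate}
\item All local limits of $u$ are radial. We apply Brock's continuous symmetrization \cite{B} to the smooth functions $u(t)$ before passing to the limit. The resulting inequality does not involve $\|u(t)\|_\infty$.
\item The solution does not split. We use a reflection argument in the spirit of Jones \cite{J}, with a plane that slowly recedes.
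\item For $p=p_S$, bubbles cannot persist for a fixed length of time, except in case (iii). We combine a static inequality, based on the interaction estimates of \cite{Ba,DSW}, with an iteration of De Giorgi type.
\item The center converges, because the first moment of the energy is almost conserved. Moments of the energy are used similarly in vortex dynamics \cite{JS}.
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{back} gathers facts on ground states, symmetrization and bubbles. Both theorems are proved in Section \ref{proofs}, using two estimates that are established in Section \ref{tech}.

\section{Background material}\label{back}

Throughout, $\|\cdot\|_r$ is the norm of $L^r(\R^n)$, and
\[
\beta=\frac1{p-1},\qquad d=n-\frac{2(p+1)}{p-1}<n-2,\qquad c_r=\frac n{r+1}-\frac{n-2}2 .
\]
Let $\xi_\alpha$ be the local radial solution of \eqref{gs} with $\xi_\alpha(0)=\alpha>0$.

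\begin{proposition}[Miyamoto--Naito \cite{MN}]\label{MN}
Let $p>p_S$. Near the origin, \eqref{gs} has exactly one radial solution $\xi_\infty$ with $\xi_\infty(0^+)=\infty$, and $r^{2\beta}\xi_\infty(r)$ has a positive limit as $r\to0$. If $r_1$ is small, then as $\alpha\to\infty$ the functions $\xi_\alpha$ are decreasing on $[0,r_1]$ and converge to $\xi_\infty$ locally uniformly in $(0,r_1]$.
\end{proposition}

A ground state is smooth away from the origin. It satisfies the Pohozaev identity, because the boundary terms $r^n(\xi'^2+|F(\xi)|)$ vanish along some sequence $r\to0$. Together with the equation tested against $\xi$, this gives
\begin{equation}\label{poh}
J(\xi)=\frac1n\int|\nabla\xi|^2>0,\qquad a_0\int\xi^2=\sum_la_lc_{p_l}\int\xi^{p_l+1}.
\end{equation}

\begin{proposition}\label{count}
There are at most countably many ground states, and there are none if $p_1\ge p_S$. A singular ground state exists only under the conditions in Theorem \ref{main}{\rm(iv)}.
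\end{proposition}

\begin{proof}
By \eqref{poh} there is no ground state if $p_1\ge p_S$, or if $p>p_S$ and $a_0$ is large. For $p\le p_S$, weak solutions in $W^{1,2}$ are bounded by elliptic regularity. It thus suffices to show that the sets
\[
\mathcal A=\{\alpha:\xi_\alpha\text{ is a ground state}\},\qquad\mathcal A'=\{a_0:\xi_\infty\text{ is a ground state}\}\quad(p>p_S)
\]
have no accumulation point in $(0,\infty)$.

For a ground state, $\frac12\xi'^2-F(\xi)$ is non-increasing in $r$, so
\begin{equation}\label{ode}
\xi'^2\ge2F(\xi).
\end{equation}
As $sf(s)<2F(s)$ for $s>0$, every critical point is a strict maximum, and $\xi$ is decreasing. A limit of ground states is non-increasing and satisfies \eqref{ode}. Its limit at infinity is then a zero of $f$ at which $F\le0$, hence is $0$. Therefore both sets are closed. Neither is all of $(0,\infty)$; for $\mathcal A$, note that $F(\alpha)>0$ for small $\alpha$. We conclude by showing that, near each of its points, each set is the zero set of an analytic function.

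As long as it is positive, $\xi_\alpha$ is analytic in $\alpha$. Likewise $\xi_\infty$ is analytic in $a_0$. Indeed $y(s)=e^{2\beta s}\xi_\infty(e^s)$ solves
\[
y''+dy'-2\beta(n-2-2\beta)y+a_Ly^p=a_0e^{2s}y-\sum_{l<L}a_le^{2\beta(p-p_l)s}y^{p_l}.
\]
The linearization of the left side at its positive equilibrium is $\pa_s^2+d\,\pa_s+2(n-2-2\beta)$. Since $d>0$, it is invertible on bounded functions on $(-\infty,s_0]$. For very negative $s_0$, the contraction principle produces $y$, analytically in $a_0$.

Now rescale $x$ so that \eqref{gs} reads $\Delta\xi=\xi-g(\xi)/a_0$. Let $k$ be the positive radial solution of $\Delta k=k$ that decays at infinity. A ground state $\bar\xi$ is comparable to $k$ on $[R,\infty)$. By the binomial series, $\xi\mapsto g(\xi)$ is analytic near $\bar\xi$ from $kL^\infty(R,\infty)$ to $k^{p_1}L^\infty(R,\infty)$. The exterior Dirichlet Green operator of $1-\Delta$ maps the second space to the first, and the composition is a contraction near $\bar\xi$ if $R$ is large. We obtain positive decaying solutions on $[R,\infty)$ that depend analytically on $(\xi(R),a_0)$. By the maximum principle they are the only small ones with these data. So a nearby solution is a ground state if and only if $\xi'(R)=\Xi(\xi(R),a_0)$, where $\Xi$ is analytic.
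\end{proof}

\begin{proposition}[Brock \cite{B}]\label{brock}
Let $w\ge0$ be Lipschitz and supported in $B_R$. Its continuous Steiner symmetrizations $w^\tau$, $\tau\ge0$, in the direction $x_1$ are Lipschitz and supported in $B_R$. They are obtained by applying a fixed measure preserving transformation of subsets of $\R$ to each superlevel set on each line parallel to the $x_1$-axis. This transformation sends $(m-l,m+l)$ to $(e^{-\tau}m-l,e^{-\tau}m+l)$. Moreover,
\[
\|\nabla w^\tau\|_2\le\|\nabla w\|_2,\qquad\|w^\tau-w\|_2\le\tau R\|\pa_1w\|_2 .
\]
\end{proposition}

Finally, let $n\ge3$ and $p=p_S$. For $\lambda_i>0$ and $x_i\in\R^n$ put
\[
U_i=\Big(\frac{\sqrt{n(n-2)}\,\lambda_i}{\lambda_i^2+|x-x_i|^2}\Big)^{\frac{n-2}2},\quad Z_i=\lambda_i\pa_{\lambda_i}U_i,\quad
\e_{ij}=\Big(\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\frac{|x_i-x_j|^2}{\lambda_i\lambda_j}\Big)^{-\frac{n-2}2}.
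\]
Thus $-\Delta U_i=U_i^p$ and $|Z_i|\le CU_i$. Write $E_*=\frac1n\|\nabla U_i\|_2^2$, $S=\sum U_i$, $\cI=S^p-\sum U_i^p$ and $\e=\sum_{i\ne j}\e_{ij}$. The next statement is Struwe's theorem \cite{S}, with the choice of parameters of \cite{BC} and the estimates of \cite{Ba}; see also \cite{FG,DSW}.

\begin{proposition}\label{struwe}
Consider a bounded sequence of non-negative $W\in\dot H^1(\R^n)$ with $\Delta W+W^p\to0$ in $\dot H^{-1}$. Along a subsequence, $W=\sum_{i=1}^k\alpha_iU_i+\rho^\perp$ with $k\ge0$ fixed, $\alpha_i\to1$, $\|\nabla\rho^\perp\|_2\to0$, $\e\to0$, and
\begin{gather}
\int|\nabla\rho^\perp|^2-pS^{p-1}(\rho^\perp)^2\ge c\|\nabla\rho^\perp\|_2^2,\label{coer}\\
\int U_i^{p+1-s}U_j^s\le C_s\,\e_{ij}^s\qquad(i\ne j,\ 0<s<\tfrac{p+1}2),\label{int1}\\
\int\cI Z_i=\kappa_n\sum_{j\ne i}\lambda_i\pa_{\lambda_i}\e_{ij}+o(\e),\qquad\kappa_n>0.\label{int2}
\end{gather}
\end{proposition}

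\section{Proof of the main results}\label{proofs}

\subsection{Setup}
Except in Section \ref{examples}, we rescale so that $a_0=a_L=1$. After a shift in time, $u\in C^1([0,\infty);W^{1,2})\cap C([0,\infty);W^{2,2})$ and $u$ is bounded on bounded time intervals. We let $\delta\in(0,1)$ be small, with $g'\le\frac12$ on $[0,\delta]$. Fix $\theta\in(2,p_1+1)$ and set
\[
\m(u)=\theta e(u)-|\nabla u|^2-uf(u).
\]
This density is comparable to $|\nabla u|^2+u^2+u^{p+1}$. For bounded Lipschitz $\phi=\phi(x)$,
\begin{align}
\frac d{dt}\int\phi\,e(u)&=-\int\phi\,u_t^2-\int u_t\nabla u\cdot\nabla\phi,\label{en}\\
\int\phi\,\m(u)&=\theta\int\phi\,e(u)+\int\phi\,uu_t+\int u\nabla u\cdot\nabla\phi.\label{ne}
\end{align}

\begin{lemma}\label{bounds}
We have $\sup_t\|u(t)\|_2<\infty$, $\int_0^\infty\|u_t\|_2^2\,dt<\infty$ and $\int\m(u)\le C(1+\|u_t\|_2)$.
\end{lemma}

\begin{proof}
This is Levine's concavity argument. By \eqref{ne}, $y=\frac12\|u\|_2^2$ satisfies $y'\ge cy-\theta J(u)$. Suppose $cy(t_0)>\theta J(u(t_0))$. Then $y$ increases to infinity and $y'\ge\theta\int_{t_0}^t\|u_t\|_2^2$. By Cauchy--Schwarz, $Y=\int_{t_0}^ty$ satisfies $YY''\ge\frac\theta2(Y'-y(t_0))^2$. So a small negative power of $Y$ is eventually concave, positive and decreasing, which is impossible. Thus $cy\le\theta J(u)$ at all times. The claims follow from \eqref{en} and \eqref{ne} with $\phi=1$.
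\end{proof}

Let $t_k\to\infty$, $x_k\in\R^n$ and $u_k(t,x)=u(t_k+t,x_k+x)$. Along a subsequence, $\|\pa_tu_k(s)\|_2\to0$ for almost every $s\in\R$. We call such $s$ \emph{good}. At good times $u_k(s)$ is bounded in $W^{1,2}\cap L^{p+1}$. Hence, along a further subsequence, $u_k(t)\to v$ in $L^2_{\rm loc}$, locally uniformly in $t$, where $v\in W^{1,2}\cap L^{p+1}$ is a non-negative weak solution of \eqref{gs}. We may also assume that $\m(u_k(s))\,dx\rightharpoonup\nu$, a finite measure, for one good $s$. By \eqref{en} and \eqref{ne}, this then holds for every good $s$. We call $(v,\nu)$ a \emph{local limit} of $u$.

With $\e_0,r_0$ from Lemma \ref{epsreg}, define
\[
\Theta(\nu,x,r)=r^{-d}\int e^{-\frac{|y-x|^2}{40r^2}}d\nu(y),\qquad\Sigma=\{x:\Theta(\nu,x,r)\ge\e_0\text{ for all }0<r\le r_0\}.
\]
The set $\Sigma$ is compact. If $\sup_rr^{1-n}\nu(B_r(x))<\infty$, then $\Theta(\nu,x,r)\le Cr^{n-1-d}$ and $x\notin\Sigma$. Hence $\mathcal H^{n-1}(\Sigma)=0$. Lemma \ref{epsreg} at good times and parabolic estimates give
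\begin{equation}\label{smooth}
u_k(t)\to v\quad\text{in }C^2_{\rm loc}(\R^n\setminus\Sigma),\text{ locally uniformly in }t.
\end{equation}
The same lemma with $r=r_0$ bounds $v$ near infinity. So $v\to0$ there, and $v$ and $\nabla v$ decay exponentially by comparison.

\begin{lemma}\label{slow}
We have $\sup_{|x|\ge t^{2/3}}u(t,x)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $|x_k|\ge R_k=t_k^{2/3}$. Take cutoffs $\phi_k$ equal to $0$ in $B_{R_k/4}$ and to $1$ outside $B_{R_k/2}$, with $|\nabla\phi_k|\le C/R_k$. By Lemma \ref{bounds}, $\int_0^t\|u_t\|_2\|\nabla u\|_2\le C\sqrt{1+t}$. So \eqref{en} and \eqref{ne} give, for good $s$,
\[
\int\phi_k\,\m(u(t_k+s))\le\theta\int\phi_k\,e(u(0))+C\sqrt{t_k}/R_k+o(1)\to0 .
\]
Thus $\nu=0$, $v=0$ and $\Sigma=\emptyset$, and \eqref{smooth} gives $u(t_k,x_k)\to0$.
\end{proof}

\subsection{Three compactness properties}
Let $\omega(t)=\sup_x\|u(t)\|_{L^2(B_1(x))}$. Theorem \ref{main} follows from the next three propositions, which are proved in Sections \ref{ssym}--\ref{scrit}.

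\begin{proposition}\label{sym}
In every local limit, $v=\tau_z[\xi]$, where $z\in\R^n$ and $\xi$ is zero or a ground state. If $p\ne p_S$, then $u_k(s)\to v$ in $W^{1,2}_{\rm loc}\cap L^{p+1}_{\rm loc}$ for good $s$, and $\Sigma\subset\{z\}$, with $\Sigma=\emptyset$ unless $\xi$ is singular.
\end{proposition}

\begin{proposition}\label{tight}
If $\liminf_{t\to\infty}\omega(t)>0$ and $\delta$ is small, there are $T$ and $R_0$ such that $u(t,x)\le\delta$ for $t\ge T$ and $|x|\ge R_0$.
\end{proposition}

\begin{proposition}\label{crit}
Let $p=p_S$ and $L\ge2$, and assume that the orbit of $u$ is precompact in $L^2$. If $n=3$ and $p_{L-1}\le3$, assume also that $\liminf_{t\to\infty}\omega(t)>0$. Then $u$ is bounded.
\end{proposition}

\subsection{Proof of Theorem \ref{main}}
Every limit point of $\omega(t)$ has the form $\sup_x\|v\|_{L^2(B_1(x))}$ for some local limit. By Propositions \ref{sym} and \ref{count}, these numbers form a countable set. Since $\omega$ is continuous and bounded, it has a limit $\omega_\infty$.

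\medskip\noindent{\it Step 1: The case $\omega_\infty=0$.}
All local limits have $v=0$. If $p\ne p_S$, Proposition \ref{sym} and \eqref{smooth} give $\|u(t)\|_\infty\to0$, and (i) follows by comparison and parabolic regularity.

Let $p=p_S$, and consider times tending to infinity at which $\|u_t\|_2\to0$. Lions' vanishing lemma gives $|\{u>\delta\}|\to0$, so $\int_{\{u>\delta\}}(u^2+g(u))\to0$ by H\"older's inequality. Testing \eqref{flow} with $\min\{u,\delta\}$ gives
\[
\frac12\int_{\{u\le\delta\}}u^2\le\delta\int_{\{u>\delta\}}g(u)+o(1).
\]
Since $\int_t^{t+1}\|u_t\|_2\to0$, we get $\|u(t)\|_2\to0$ as $t\to\infty$. If $\|u(t_k)\|_\infty$ is bounded along some sequence $t_k\to\infty$, then $u$ is uniformly small a short time after $t_k$, and (i) holds. Otherwise we are in case (iii), and the restrictions follow from Proposition \ref{crit}.

\medskip\noindent{\it Step 2: The profile when $\omega_\infty>0$.}
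By Proposition \ref{tight}, for $t\geq T$ each $w\in\{u,\pa_ju,u_t\}$ solves $w_t=\Delta w-cw$ with $c\ge\frac12$ outside $B_{R_0}$. For $\psi=\min\{(|x|-R_0)_+,t\}$ this yields $\frac d{dt}\|\psi w\|_2^2+\frac12\|\psi w\|_2^2\le4\|w\|_2^2$. By Lemma \ref{bounds},
\begin{equation}\label{tail}
\sup_{t\ge T}\int\psi^2(u^2+|\nabla u|^2)+\int_T^\infty\!\!\int\psi^2u_t^2<\infty .
\end{equation}
Hence the orbit is precompact in $L^2$. Its limit set is connected and consists of translates of ground states. Let $\xi$ be one of these. The distance to $\{\tau_z[\xi]:z\in\R^n\}$ takes countably many values on the limit set, so it vanishes there. Thus every limit point is a translate of $\xi$.

If $p=p_S$, then $L\ge2$ by Proposition \ref{count}, and $u$ is bounded by Proposition \ref{crit}. So for every $p$ the convergence at good times is strong in $W^{1,2}_{\rm loc}\cap L^{p+1}_{\rm loc}$. With \eqref{tail} this gives $J(u(t))\to J(\xi)$.

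\medskip\noindent{\it Step 3: The center.}
Let $\phi(t,x)=\max\{-t,\min\{x_1,t\}\}$, so that $|\phi|\le\psi+R_0$. Since $\int u_t\pa_1u=\int(\Delta u-f(u))\pa_1u=0$, identity \eqref{en} gives
\[
\frac d{dt}\int\phi\,e(u)=-\int\phi\,u_t^2+\int_{\{|x_1|>t\}}\big(u_t\pa_1u+{\rm sgn}(x_1)e(u)\big).
\]
By \eqref{tail}, the first term is integrable in time and the second is $O(t^{-1}\|u_t\|_2+t^{-2})$. So $\int\phi\,e(u)$ has a limit $X$. Also $\int_{|x|>r}|\phi\,e(u)|\le C/r$ for large $r$ and $t\ge r$.

Let $\tau_z[\xi]$ be a limit point. Evaluating at good times, we find $X=\int x_1e(\tau_z[\xi])=J(\xi)z_1$. As $J(\xi)>0$, this determines $z_1$, and the other coordinates are determined in the same way. This proves \eqref{L2}.

\medskip\noindent{\it Step 4: Conclusion.}
If $\xi$ is singular, (iv) follows from \eqref{smooth} and Propositions \ref{sym} and \ref{count}. If $\xi$ is regular, then $u$ is bounded by Propositions \ref{sym}--\ref{crit}. Parabolic regularity then upgrades \eqref{L2} to $W^{2,2}\cap C^2$.

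In the non-degenerate case let $\rho=u-\tau_z[\xi]$, where $z=z(t)$ minimizes $\|\rho\|_2$. Then $\rho$ is orthogonal to the kernel, so $\|\rho\|_{W^{2,2}}\le C\|u_t\|_2+o(1)\|\rho\|_2$. For large $t$ we obtain
\[
J(u)-J(\xi)\le C\|\rho\|_{W^{1,2}}^2\le C\|u_t\|_2^2=-C\tfrac d{dt}J(u).
\]
As in \cite{R}, the energy therefore converges exponentially fast. Summing over unit intervals gives $\int_t^\infty\|u_t\|_2\le Ce^{-t/C}$, and parabolic regularity completes the proof of (ii). \qed

\subsection{Symmetry of local limits}\label{ssym}

\begin{proof}[Proof of Proposition \ref{sym}]
Fix a good time and write $u_k$ for the solution at that time. In Steps 1 and 2 we assume $v\not\equiv0$.

\medskip\noindent{\it Step 1: Low level sets.}
Since $u(t)\ge e^{-1}e^\Delta u(t-1)$, on each ball $v$ and $u_k$ are bounded below by a positive constant for large $k$. Fix a direction and write $x=(x_1,x')$ and $v^\lambda(x)=v(2\lambda-x_1,x')$. Choose $R_1$ with $\Sigma\subset B_{R_1}$ and $v\le\delta$ outside $B_{R_1}$. For $\lambda\ge R_1$, testing the equation of $v-v^\lambda$ with $(v-v^\lambda)_+$ on $\{x_1>\lambda\}$ gives $v\le v^\lambda$ there. By the strong maximum principle, $\pa_1v<0$ for $x_1>R_1$. Similarly $\pa_1v>0$ for $x_1<-R_1$.

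Hence, if $s_0$ is small and $(x',s)\in\Omega=\{|x'|<1\}\times(s_0,2s_0)$, the set $\{x_1:v(x_1,x')>s\}$ is a single interval $(m-l,m+l)$. Here $m$ and $l$ are smooth on $\overline\Omega$, and $\pa_s(l\pm m)<0$.

Take $R$ large and a cutoff $\chi\in C_c^\infty(B_R;[0,1])$ equal to $1$ on $B_{R-1}$, with $\|\chi\|_{C^2}\le C$. Put $w=\chi u_k$ and $h=\Delta w-f(w)$. By \eqref{smooth} and the lower bound on $u_k$, the superlevel sets of $w$ over $\Omega$ are single intervals too, with $(m_k,l_k)\to(m,l)$ in $C^1$. Moreover $\limsup_k\|h\|_2\le Ce^{-R/C}$.

\medskip\noindent{\it Step 2: Symmetrization.}
We use Proposition \ref{brock} with $k$ fixed. Since $\int F(w^\tau)=\int F(w)$, Taylor's formula gives $\int f(w)(w^\tau-w)=O(\tau^2)$. Therefore
\begin{equation}\label{css}
\int|\nabla w^\tau|^2-|\nabla w|^2\ge-2\int(f(w)+h)(w^\tau-w)\ge-2\tau R\|h\|_2\|\nabla w\|_2+O(\tau^2).
\end{equation}
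Let $\zeta\in C_c^\infty(\Omega;[0,\frac12])$ and $\Psi(x',s)=\int_0^s\sqrt{1-\zeta(x',s')}\,ds'$. As $\Psi$ is increasing in $s$, we have $\Psi(x',w)^\tau=\Psi(x',w^\tau)$. Expanding the square and integrating the mixed term by parts in $x'$, we find
\[
\int|\nabla[\Psi(x',w)]|^2=\int(1-\zeta(x',w))|\nabla w|^2+\int B(x',w)
\]
for a function $B$ that depends only on $\zeta$ and has $B(x',0)=0$. The last integral is unchanged by symmetrization. So $\int(1-\zeta)|\nabla w|^2$ does not increase, and the lower bound in \eqref{css} also holds for the increment of
\[
\int\zeta(x',w^\tau)|\nabla w^\tau|^2=\int_\Omega\zeta\,\big[\Lambda(\nabla l_k+e^{-\tau}\nabla m_k)+\Lambda(\nabla l_k-e^{-\tau}\nabla m_k)\big]\,dx'ds .
\]
Here the gradients on the right are taken in $(x',s)$, and $\Lambda(P',P_s)=(1+|P'|^2)/|P_s|$. Divide by $\tau$, and let $\tau\to0$, then $k\to\infty$, then $R\to\infty$. We obtain
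\[
\int_\Omega\zeta\,\big[D\Lambda(\nabla l+\nabla m)-D\Lambda(\nabla l-\nabla m)\big]\cdot\nabla m\le0 .
\]
The function $\Lambda$ is strictly convex on $\{P_s<0\}$, so $m$ equals a constant $\lambda$. Thus $v=v^\lambda$ on an open set. Both functions are analytic outside $\Sigma$ and its reflection. That closed set is $\mathcal H^{n-1}$-null, so its complement is connected, and $v=v^\lambda$. Hence $v$ has a plane of symmetry in every direction. All these planes contain the barycenter $z$ of $v$, so $v$ is radial about $z$.

\medskip\noindent{\it Step 3: Strong convergence.}
Let $p\ne p_S$. Take an open ball centered at $z$ that contains $\Sigma$. Along a subsequence, let $\mu_1$ and $\mu_2$ be the limits of the integrals of $|\nabla u_k|^2-|\nabla v|^2$ and of $u_k^{p+1}-v^{p+1}$ over this ball. Test \eqref{flow} on the ball with $u_k$ and with $(x-z)\cdot\nabla u_k$. Subtract the same identities for $v$, which are valid because $v$ is radial. The boundary terms and the lower powers converge, so $\mu_1=\mu_2$ and $\frac{n-2}2\mu_1=\frac n{p+1}\mu_2$. Thus $\mu_1=\mu_2=0$ and $\nu=\m(v)\,dx$. The claims on $\Sigma$ follow, since $\m(v)$ is locally bounded wherever $v$ is.
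\end{proof}

\subsection{Absence of splitting}

\begin{proof}[Proof of Proposition \ref{tight}]
Take $\delta$ with $\delta|B_1|^{1/2}<\liminf\omega$. Local limits along suitable centers then have $\int(v-\delta)_+>0$. Together with Lemma \ref{slow}, this gives $c_0>0$ such that, for $T$ large and $t\ge T$,
\[
\int(u(t)-\delta)_+\ge c_0,\qquad\{u(t)>\delta\}\subset B_{t^{2/3}} .
\]
Fix a direction $x_1$. Let $\Pi_\lambda=\{x_1>\lambda\}$, $w_\lambda=u^\lambda-u$ and $\lambda(t)=(2T)^{2/3}+1-1/t$. We claim that, for $T$ large independently of the direction and for all $t\ge T$,
\begin{equation}\label{P}
w_\lambda(t)\ge0\quad\text{in }\Pi_\lambda\cap\{u(t)>\delta\},\quad\text{for every }\lambda\ge\lambda(t).
\end{equation}
This is vacuous for $t\le2T$, and it passes to increasing limits of $t$. So assume that it holds on $[T,t^*]$ with $t^*\ge2T$. We show that it holds a little longer. Put $\tau=(t^*)^{2/3}$ and $s=t^*-\tau$. Only $\lambda\in[\lambda(t^*),2\tau]$ matters. Write $w=w_\lambda$ and $\ell(x)=x_1-\lambda$.

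In $\Pi_\lambda$ we have $w_t-\Delta w+w=cw$ with $c\ge0$. Up to time $t^*$, at points where $w<0$, \eqref{P} gives $u^\lambda<u\le\delta$, so $c\le\frac12$. By the maximum principle $w_-\le e^{-(t-T)/2}$. In particular,
\begin{equation}\label{neg}
w_t-\Delta w+w\ge-w_-\ge-e^{-t^*/8}\quad\text{in }[s,t^*]\times\Pi_\lambda .
\end{equation}
Next, at time $s$,
\[
\int_{\Pi_\lambda}\ell\,\big[(u^\lambda-\delta)_+-(u-\delta)_+\big]=\int_{\R^n}(\lambda-x_1)(u-\delta)_+ .
\]
As a function of $\lambda$, this is non-negative at $\lambda(s)$ by \eqref{P}, and its slope is at least $c_0$. The integrand on the left is at most $\ell w_+$, and it is non-positive outside $B_{5\tau}$. Since $\lambda-\lambda(s)\ge(t^*)^{-2}$, we get
\begin{equation}\label{pos}
\int_{\Pi_\lambda\cap B_{5\tau}}\ell\,w_+(s)\ge c_0(t^*)^{-2}.
\end{equation}

The Dirichlet heat kernel of $\Pi_\lambda$ is
\[
K_t(x,y)=(4\pi t)^{-n/2}e^{-|x-y|^2/4t}\big(1-e^{-\ell(x)\ell(y)/t}\big).
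\]
It satisfies $\int K_t(x,y)\,dy\le\ell(x)/\sqrt t$, and $K_\tau(x,y)\ge e^{-C\tau}\ell(x)\ell(y)$ for $x,y\in\Pi_\lambda\cap B_{5\tau}$. Duhamel's formula, \eqref{neg} and \eqref{pos} yield
\[
w(t^*,x)\ge\ell(x)\big[c_0(t^*)^{-2}e^{-C\tau}-Ce^{-t^*/8}\big]\quad\text{in }\Pi_\lambda\cap B_{5\tau}.
\]
The bracket is independent of $\lambda$, and it is positive if $T$ is large. By continuity of $\nabla u$, the quotient $w/\ell$ stays positive there for a short time, uniformly in $\lambda$. This proves \eqref{P}.

Let $\bar\lambda=\sup\lambda(t)$, and suppose $u(t,x)>\delta$. If $|y|<|x|-2\bar\lambda$, the plane bisecting $x$ and $y$ is at distance at least $\frac12(|x|-|y|)>\bar\lambda$ from the origin. By \eqref{P}, $u(t,y)>\delta$. Since $\|u(t)\|_2$ is bounded, so is $|x|$.
\end{proof}

\subsection{Absence of critical concentration}\label{scrit}

\begin{proof}[Proof of Proposition \ref{crit}]
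Suppose that $\|u(T_m)\|_\infty\to\infty$. We may assume that $u(T_m+t)\to v$ in $L^2$, uniformly for $|t|\le2$. The function $v$ is bounded because $p=p_S$. Put
\[
A=\max v+2,\qquad g_A(s)=g(\min\{s,A\}),\qquad\tg=g-g_A .
\]
Take $m$ large and move the origin of time to $T_m$. We show that $\tg(u)=0$ for $|t|\le1$, which is a contradiction. Constants do not depend on $m$ or on the index $j$ below.

\medskip\noindent{\it Preparations:}
For $j\ge0$ let
\[
I_j=\{|t|\le1+2^{-j}\},\qquad I_j'=\{|t|\le1+\tfrac342^{-j}\},\qquad y_j=\int_{I_j}\|\tg(u)\|_{H^{-2}}^2\,dt.
\]
For $r$ slightly below $\frac{p+1}p$ we have $L^r\subset H^{-2}$. Also $|\{u>A\}|\le\|u-v\|_2^2$. So H\"older's inequality and Lemma \ref{bounds} give $y_0\to0$ as $m\to\infty$.

Let $b_j$ solve $\pa_tb=\Delta b-b+g_A(b)$ on $I_j$, with $b_j=u$ at the left endpoint. Then $0\le b_j\le u$, and $W_j=u-b_j$ solves
\[
\pa_tW_j=\Delta W_j+\tg(u)+cW_j,\qquad|c|\le C,
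\]
with zero initial value. Maximal $L^2$ regularity and Gronwall's lemma give
\begin{equation}\label{Wy}
\int_{I_j}\|W_j\|_2^2\le Cy_j .
\end{equation}
Let $\|b\|_{(j)}=\sup_{I_j'}\|b\|_{W^{1,2}\cap W^{1,\infty}}+\|\pa_tb\|_{L^2(I_j'\times\R^n)}$. The differences $b_0-v$ and $b_{j+1}-b_j$ solve heat equations with bounded potentials. Hence
\begin{equation}\label{tele}
\|b_0-v\|_{(0)}\to0\ \text{ as }m\to\infty,\qquad\|b_{j+1}-b_j\|_{(j+1)}\le C^{j+1}\sup_{I_{j+1}}\|W_j\|_2 .
\end{equation}

Let $\gamma$ be as in Lemma \ref{static}, and fix $\vartheta\in(0,\frac14)$ with $(1-\frac32\vartheta)(1+\gamma)\ge1+\frac\gamma2$. We claim that
\begin{equation}\label{bt}
|\pa_tb_j|\le C^{j+1}b_j^{1-\vartheta}\quad\text{in }I_j'\times\R^n .
\end{equation}
To see this, measure time from the left endpoint of $I_j$, so that $2^{-j-2}\le t\le4$. Then $b_j(t)$ is comparable to $e^{t\Delta}b_j(0)$. If $t/2\le s\le t$ and $|y-x|^2\le t$, then
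\[
e^{-|y-z|^2/4s}\le C\big(e^{-|x-z|^2/4t}\big)^{1-\vartheta}\big(e^{-|x-z|^2/8t}\big)^{\vartheta}.
\]
H\"older's inequality and $\|b_j(0)\|_2\le C$ give $b_j(s,y)\le C^{j+1}b_j(t,x)^{1-\vartheta}$. The coefficient $g_A(b_j)/b_j$ has a H\"older norm at most $C^{j+1}$ for these times. So \eqref{bt} follows from Schauder estimates on a backward cylinder of radius $C^{-j-1}$.

We fix a small $\e_2>0$, then a large $\Lambda$, and then take $m$ large. We prove by induction that
\begin{equation}\label{ind}
y_j\le\Lambda^{-j}y_0,\qquad\|b_j-v\|_{(j)}\le(1-2^{-j-1})\e_2 .
\end{equation}
This holds for $j=0$. Assume it for $j$, and drop that index from $b,W,y$. Let $E$, $h$ and $D$ be as in Lemma \ref{static}.

\medskip\noindent{\it Step 1: Lemma \ref{static} applies throughout $I_j'$.}
We have $0\le b\le A-1$, $|\nabla b|\le C$, $\|W\|_2\le2\e_2$ and $\|W_t\|_{L^2(I_j'\times\R^n)}\le2\e_2$. If $\liminf\omega>0$, then $v>0$, and $\{W\ge1\}\subset B_{R_0}$ by Proposition \ref{tight}. In that case $b\ge\frac12\min_{B_{R_0}}v$ on $\{W\geq1\}$.

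It remains to control $E$. We have $|h-W_t|\le CW$ and
\begin{equation}\label{Eprime}
E'=-\int hW_t-\int\tg(u)\,b_t .
\end{equation}
At some time in $[-1,1]$ we have $\|u_t\|_2+\|h\|_2\le1$. At that time $D\le2\e_2$, and $|E|\le C_1$ by Lemma \ref{bounds}, with $C_1$ independent of $\e_2$. As long as $|E|\le C_1+E_*$, Lemma \ref{static}, \eqref{bt} and H\"older's inequality give
\begin{equation}\label{gbt}
\int\tg(u)|b_t|\le C^{j+1}\Big(\int b\,\tg(u)\Big)^{1-\vartheta}\Big(\int\tg(u)\Big)^\vartheta\le C^{j+1}(D^{1-\vartheta}+D).
\end{equation}
By \eqref{Wy}, $\int_{I_j'}D\le C\sqrt y$. So $E$ varies by at most $C\e_2^2+C^{j+1}y^{1/4}<E_*/4$. By continuity, the lemma applies on all of $I_j'$. Moreover $|E-kE_*|\le CD$ there, for one fixed integer $k$.

\medskip\noindent{\it Step 2: The iteration.}
Take a cutoff $\eta(t)$ supported in $I_j'$ and equal to $1$ on $I_{j+1}$, with $|\eta'|\le C2^j$. Put $a^2=\int\eta^2\|h\|_2^2\,dt$, so that $\int\eta D\le Ca\sqrt y$. Multiply \eqref{Eprime} by $\eta^2$ and integrate by parts. Using $|E-kE_*|\le CD$ and \eqref{gbt}, we get
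\[
a^2\le C^{j+1}\big(y+a\sqrt y+(a\sqrt y)^{1-\vartheta}\big),\qquad\text{hence}\qquad a\le C^{j+1}y^{\frac12-\vartheta}.
\]
Integrating the derivative of $\eta\|W\|_2^2$ now gives
\[
\sup_{I_{j+1}}\|W\|_2^2\le C^{j+1}y^{1-\vartheta},\qquad\int_{I_{j+1}}D^2\le C^{j+1}y^{2-3\vartheta}.
\]
By Lemma \ref{static},
\[
y_{j+1}\le C\int_{I_{j+1}}(D^{1+\gamma}+D^2)\le C^{j+1}y_j^{1+\gamma/2}.
\]
By \eqref{tele}, $\|b_{j+1}-b_j\|_{(j+1)}\le C^{j+1}y_j^{1/4}$. For $\Lambda$ large and $y_0$ small, these two bounds give \eqref{ind} for $j+1$. Letting $j\to\infty$, we conclude that $\tg(u)=0$ for $|t|\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}\label{examples}
We use intersection comparison, as in \cite{GV}. Let $\varphi\in W^{1,2}\cap L^\infty$ be non-zero, non-negative and radially non-increasing, and let $u^\mu$ be the solution with datum $\mu\varphi$. The values $\mu>0$ for which (i) holds form an open interval $(0,\mu^*)$. It is bounded, because $J(\mu\varphi)<0$ for large $\mu$. In both examples there is no regular ground state. By Theorem \ref{main}, it then suffices to show that $u^{\mu^*}$ is global.

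\medskip\noindent{\it Step 1: The critical example.}
Let $n=3$ and $f(s)=s-s^5$. There is no ground state, by \eqref{poh}. The function $y=r\xi_\alpha$ solves $y''=y-y^5/r^4$. Multiplying by $y-2ry'$ and integrating, we find for $\kappa=ry'/y$ that
\[
\kappa(1-\kappa)=\frac{y^4}{3r^2}+\frac{2r}{y^2}\int_0^ry^2-r^2 .
\]
As $\alpha\to\infty$, $\alpha^{-1}\xi_\alpha(s/\alpha^2)\to(1+s^2/3)^{-1/2}$ in $C^2_{\rm loc}$. So for large $\alpha$ we have $0<\kappa<1$ on $(0,r_\alpha]$, where $r_\alpha=10/\alpha^2$. At $r_\alpha$ we have $\kappa<\frac14$ and $y^4/(3r^2)<\frac1{25}$.

While $|\kappa|\le\frac14$ beyond $r_\alpha$, the quotient $y^4/r^2$ decreases and $\int_0^ry^2\le2ry^2$. Hence $|\kappa(1-\kappa)|\le\frac1{25}+3r^2<\frac3{16}$ for $r\le r_1=\frac15$. It follows that $|\kappa|<\frac14$ on $[r_\alpha,r_1]$. Thus $\xi_\alpha$ is positive and decreasing on $[0,r_1]$, and $\xi_\alpha(r_1)\le C\alpha^{-1/2}$.

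Take $\varphi=1$ on $B_{r_1}$ and fix $T$. For $\mu\in(\mu^*/2,\mu^*)$ and $\alpha$ large, $w=u^\mu-\xi_\alpha$ is at least $c_T>0$ on $[0,T+2]\times\pa B_{r_1}$. By Sturm's theorem, $w$ changes sign at most once in $[0,r_1]$ during this time.

Suppose $u^\mu(t_0,0)>\alpha$ for some $t_0\le T$. Then $w\ge0$ in $[t_0,T+2]\times B_{r_1}$. As $w_t\ge\Delta w-w$, we get $w(t_0+1)\ge c_T'>0$, uniformly in $\alpha$ and $\mu$. Let $\phi$ be the principal Dirichlet eigenfunction of $\Delta-1+5\xi_\alpha^4$ in $B_{r_1}$, with $\int\phi=1$. Its eigenvalue is at least $c\alpha^2$. So $M=\int w\phi$ satisfies $M'\ge c\alpha^2M+M^5$. For $\alpha$ large depending only on $T$, $M$ blows up before time $t_0+2$, which is impossible. Hence $u^\mu\le\alpha$ on $[0,T]$ for all such $\mu$, and $u^{\mu^*}$ is global.

\medskip\noindent{\it Step 2: A reaction term whose only ground state is singular.}
Let $n\ge12$ and $g(s)=s^q+s^p$. By \cite{K}, the equation $\Delta Q=aQ-Q^q$ has a unique ground state $Q_a$. Its second variation $\mathcal Q$ is coercive on the radial functions orthogonal to the first eigenfunction. Fix $\underline a$ with $\max Q_{\underline a}<1$, and fix $\bar a\in(c_q,1)$. For large $p$, the implicit function theorem gives a ground state when $a_0=\underline a$, and \eqref{poh} excludes ground states when $a_0>\bar a$. Let $a^*_p\in[\underline a,\bar a]$ be the supremum of the values of $a_0$ that admit one.

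Consider any ground state with $a_0\in[\underline a,\bar a]$, and let $s_1=\bar a^{1/(q-1)}<1$. Where $\xi\ge s_1$ we have $-\Delta\xi\ge\xi^p$, hence $-\xi'\ge r\xi^p/n$. Therefore
\begin{equation}\label{hardy}
\xi^{p-1}\le\max\Big\{\frac{2n}{(p-1)r^2},\,s_1^{p-1}\Big\}.
\end{equation}
Also $\|\xi\|_{W^{1,2}}^2\le C\int\xi^{q+1}$ by \eqref{gs} and \eqref{poh}. So $\|\xi\|_{q+1}\ge c$ by Sobolev's inequality, uniformly in $p$.

By \eqref{hardy}, any sequence of such ground states, with $p$ fixed or $p\to\infty$, has a subsequence that converges locally uniformly in $r>0$. The limit tends to zero at infinity, as in Proposition \ref{count}. By monotonicity and \eqref{ode}, the decay is then uniformly exponential, so the limit is not zero. For fixed $p$, this shows that there is a ground state at $a_0=a_p^*$. For $p\to\infty$, the limit is at most $1$, and so it equals some $Q_a$.

Suppose that along a sequence $p\to\infty$ there is a regular ground state $\xi$ at $a_0=a^*_p$. By maximality of $a^*_p$, the kernel of $D^2J(\xi)$ contains a radial $w\ne0$. It changes sign, because $\int w\,(\xi g'(\xi)-g(\xi))=0$. So the span of $w_+$ and $w_-$ contains some $w_p$ that is orthogonal to the first eigenfunction of $\mathcal Q$ and satisfies $\|w_p\|_{W^{1,2}}=1$ and $D^2J(\xi)(w_p,w_p)=0$. Let $w_\infty$ be a weak limit.

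Away from the origin $Q_a<1$, so $p\xi^{p-1}\to0$ uniformly outside each ball. Near the origin we use \eqref{hardy} and Hardy's inequality, noting that $2n<(n-2)^2/4$. This gives
\[
0\ge\mathcal Q(w_\infty,w_\infty)+c\|w_p-w_\infty\|_{W^{1,2}}^2+o(1),
\]
which contradicts coercivity and $\|w_p\|_{W^{1,2}}=1$. Thus, for large $p$ and $a_0=a_p^*$, the only ground state is $\xi_\infty$.

\medskip\noindent{\it Step 3: The supercritical example.}
By \eqref{hardy} and Hardy's inequality, the form $D^2J(\xi_\infty)$ is closed and bounded below on $W^{1,2}$. It is negative at $\xi_\infty$, so it has a positive eigenfunction $\phi\in W^{1,2}$ with negative eigenvalue. By convexity of $g$, $M=\int(u^\mu-\xi_\infty)\phi$ satisfies $M'\ge cM$ with $c>0$. So $M\le0$ for $\mu<\mu^*$, and by continuity also for $u=u^{\mu^*}$. Being radially non-increasing, $u$ is therefore bounded away from the origin.

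Take $\varphi=\min\{1,\sqrt{\xi_\infty}\}$, and suppose that $u$ blows up at $T<\infty$. The quotient $\varphi/\xi_\infty$ is increasing. By Sturm's theorem there is $r(t)\in(0,\infty]$ with $u\le\xi_\infty$ for $r<r(t)$ and $u\ge\xi_\infty$ for $r>r(t)$.

If $\liminf_{t\to T}r(t)=0$, then $u(T)\ge\xi_\infty$ for $r>0$. Since $M\le0$, Fatou's lemma gives $u(T)=\xi_\infty$. By \cite{ESS}, a bounded solution of $|w_t-\Delta w|\le C|w|$ outside a ball that vanishes at the final time vanishes identically. For $w=u-\xi_\infty$ this contradicts the choice of $\varphi$.

So $\liminf_{t\to T}r(t)>0$. By the strong maximum principle, $u\le\xi_\infty-c$ on the parabolic boundary of some small cylinder $[t_1,T)\times B_{r_1}$. By Proposition \ref{MN} and comparison, $u\le\xi_\alpha$ in this cylinder for large $\alpha$. This contradicts blow-up, and so $u$ is global. \qed

\section{Interaction and regularity estimates}\label{tech}

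The first lemma is the static inequality used in Section \ref{scrit}. It relies on the fact that the subcritical term, the background and the other bubbles all push the smallest bubble to expand. Let $p=p_S$, $L\ge2$, $q=p_{L-1}$, $A\ge2$, $\tg=(g-g(A))_+$ and $\tilde G(s)=\int_0^s\tg$.

\begin{lemma}\label{static}
There is $\gamma=\gamma(n,q)\in(0,1]$, and for each $K$ there are $\e_1,C>0$, with the following property. Let $0\le b\le A-1$ with $|\nabla b|\le K$, and let $0\le W\in W^{2,2}\cap L^\infty$ with $\|W\|_2\le\e_1$. Put $u=W+b$ and
\[
E=\int\tfrac12|\nabla W|^2-\tilde G(u),\qquad h=\Delta W+\tg(u),\qquad D=\|h\|_2\|W\|_2 .
\]
Assume $|E|\le K$. If $n=3$ and $q\le3$, assume also that $b\ge1/K$ on $\{W\ge1\}$. Then
\[
{\rm dist}(E,E_*\mathbb Z)+\int b\,\tg(u)\le CD,\qquad\int\tg(u)\le C(1+D),\qquad\|\tg(u)\|_{H^{-2}}^2\le C(D^{1+\gamma}+D^2).
\]
\end{lemma}

\begin{proof}
\noindent{\it Preparations:}
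Write $\|\cdot\|$ for the $\dot H^1$ norm. Let $R(s)=\tg(s+b)-s^p$, suppressing the dependence on $x$. Let $\bar R(s)=s^p$ for $s\le1$ and $\bar R(s)=s^q+bs^{p-1}$ for $s>1$. Then
\[
|R|+s|R'|\le C\bar R,\qquad\bar R(2s)\le C\bar R(s),\qquad\bar R\le Cs^p .
\]
Moreover, as $s\to\infty$, uniformly in $x$,
\begin{equation}\label{Rinf}
\bar R=o(s^p),\qquad R=a_{L-1}s^q+pbs^{p-1}+o(\bar R).
\end{equation}
It follows that $2E+\int hW\ge c\int W^{p+1}-C\|W\|_2^2$. Hence $\|W\|^2+\int W^{p+1}\le C(1+D)$. Since $\tg(u)\le CW^p1_{\{W>1\}}$, this proves the second estimate. It also proves the other two when $D$ is bounded below. Arguing by contradiction, it remains to prove them along a subsequence of any sequence with $0<\|W\|_2\to0$ and $D\to0$.

\medskip\noindent{\it Step 1: Decomposition.}
By \eqref{Rinf} and $\|W\|_2\to0$, we have $R(W)\to0$ in $L^{(p+1)/p}\subset\dot H^{-1}$. Also $h\to0$ in $\dot H^{-1}$. To see this when $h\neq0$, use the $\dot H^1$-invariant scaling to arrange $\|h\|_2=\|W\|_2=D^{1/2}$. The frequencies of $h$ above $1$ are controlled by $\|h\|_2$. The frequencies of $\Delta W$ below $1$ are controlled by $\|W\|_2$. Finally, $|h-\Delta W|\le CW^p$, and by interpolation $W^p\to0$ in $L^r$ for $r$ slightly below $\frac{p+1}p$. This controls the remaining low frequencies.

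Thus Proposition \ref{struwe} applies. Put $\rho=W-S$. Since $U_i\le W+|\rho|$,
\begin{equation}\label{ball}
\|U_i\|_{L^2(B_r(x_i))}\le\|W\|_2+Cr\|\rho\|\qquad(r>0).
\end{equation}
Taking $r=\lambda_i$ shows that $\lambda_i\to0$.

If $n\ge4$ or $q>3$, let $\sigma=n-\frac{(n-2)(q+1)}2$. In this case $\int U_i^{q+1}=C\lambda_i^\sigma$. Otherwise let $\sigma=\frac12$. In that case $\int_{\{U_i>1\}}U_i^{q+1}=o(\lambda_i^\sigma)$, and $b(x_i)\ge1/(2K)$ because $\{W\ge1\}$ meets $B_{\lambda_i}(x_i)$. In both cases $0<\sigma<\min\{2,n-2\}\le n/2$. Set
\[
Q_i=\lambda_i^\sigma+b(x_i)\lambda_i^{\frac{n-2}2},\qquad X=\e+\sum_iQ_i+\|\rho\|^2\to0 .
\]
For fixed $M$, both $\int_{\{U_i\le M\}}U_i^{p+1}$ and $\int|b-b(x_i)|U_i^p$ are $O(\lambda_i^{n/2})=o(Q_i)$. Moreover, $\int U_i^p$ is a constant times $\lambda_i^{(n-2)/2}$. Differentiating $\int U_i^p$, and in the first case $\int U_i^{q+1}$, in $\lambda_i$ and using \eqref{Rinf}, we obtain
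\begin{equation}\label{self}
\int\bar R(U_i)U_i+bU_i^p\le CQ_i,\qquad\int R(U_i)Z_i\ge cQ_i .
\end{equation}
Also $\|\bar R(U_i)/U_i\|_{n/2}\to0$. By H\"older's and Sobolev's inequalities,
\[
\|\bar R(U_i)\|_{\dot H^{-1}}^2\le C\|\bar R(U_i)/U_i\|_{n/2}\int\bar R(U_i)U_i=o(X).
\]
For $\frac12<s<\min\{1,\frac p2\}$ we have $\cI\le C\sum_{i\ne j}U_i^{p-s}U_j^s$. So $\|\cI\|_{(p+1)/p}\le C\e^s=o(X^{1/2})$ by \eqref{int1}. Now write
\begin{equation}\label{expand}
h=(\Delta\rho+pS^{p-1}\rho)+\cI+\mathcal N+R(W),\qquad\mathcal N=W^p-S^p-pS^{p-1}\rho .
\end{equation}
We have $\|\mathcal N\|_{(p+1)/p}\le C\|\rho\|^{\min\{2,p\}}$ and $|R(W)|\le C\sum\bar R(U_i)+C|\rho|^p$. So the last three terms of \eqref{expand} are $o(X^{1/2})$ in $\dot H^{-1}$, and $\|h\|_{\dot H^{-1}}\le CX^{1/2}$.

\medskip\noindent{\it Step 2: We prove $X\le CD$.}
Otherwise $D=o(X)$ along a subsequence. We first claim that
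\begin{equation}\label{test}
\langle h,U_i\rangle=o(X),\qquad\langle h,Z_i\rangle=o(X).
\end{equation}
Define $r\gg\lambda_i$ by $(\lambda_i/r)^{n-2}=K_1X$. The left side of \eqref{ball} is at least $cr(K_1X)^{1/2}$. For a large constant $K_1$ we can therefore absorb the last term, and $\|U_i\|_{L^2(B_r(x_i))}\le2\|W\|_2$. Let $\chi$ be a cutoff at radius $Nr$ around $x_i$, with $N\geq1$, and let $\varphi\in\{U_i,Z_i\}$. Then $\|\chi\varphi\|_2\le CN^{n/2}\|W\|_2$ and $\|(1-\chi)\varphi\|\le CN^{-(n-2)/2}X^{1/2}$. So
\[
|\langle h,\varphi\rangle|\le CN^{n/2}D+CN^{-(n-2)/2}X,
\]
and \eqref{test} follows because $N$ is arbitrary.

Write $\rho=\rho^\perp+\rho^\parallel$, where $\rho^\parallel=\sum(\alpha_i-1)U_i$. The quadratic form in \eqref{coer} is at most $-c\|\rho^\parallel\|^2$ at $\rho^\parallel$. Test \eqref{expand} with $\rho^\perp-\rho^\parallel=W-\sum(2\alpha_i-1)U_i$. Using $|\langle h,W\rangle|\le D$ and \eqref{test}, we get
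\[
\|\rho\|^2=o(X).
\]

Next we test \eqref{expand} with $Z_i$. Since $\Delta Z_i+pU_i^{p-1}Z_i=0$ and $(S^{p-1}-U_i^{p-1})U_i\le\cI$, the linear term contributes $O(\int\cI|\rho|)=o(X)$. Since $|\mathcal N|U_i\le C(S^{p-1}\rho^2+|\rho|^{p+1})$, the term $\mathcal N$ also contributes $o(X)$. Separating the region $|W-U_i|\le U_i/2$ from its complement, we find
\[
|R(W)-R(U_i)|\,U_i\le C\bar R(U_i)|\rho|+C|\rho|^{p+1}+C\sum_{j\ne l}\bar R(U_j)U_l .
\]
The first two terms have integral $o(X)$. For the last, fix $1<s<\frac{p+1}2$. For each $\eta>0$ there is $M$ such that
\[
\bar R(U_j)U_l\le\eta U_j^pU_l+CU_j^{p+1}1_{\{U_j\le M\}}+CU_j^{p+1-s}U_l^s .
\]
By \eqref{int1} its integral is $o(X)$ too. Now \eqref{int2}, \eqref{self} and \eqref{test} give
\[
cQ_i+\kappa_n\sum_{j\ne i}\lambda_i\pa_{\lambda_i}\e_{ij}\le o(X).
\]
Following Bahri, order the scales so that $\lambda_1\ge\dots\ge\lambda_k$, multiply by $2^i$ and sum. For $i>j$, direct differentiation gives $2^i\lambda_i\pa_{\lambda_i}\e_{ij}+2^j\lambda_j\pa_{\lambda_j}\e_{ij}\ge c\,\e_{ij}$ when $\e_{ij}$ is small. Hence $\sum Q_i+\e=o(X)$. Thus $X=o(X)$, a contradiction.

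\medskip\noindent{\it Step 3: Conclusion.}
By \eqref{int1}, $\int\frac12|\nabla S|^2-\frac{S^{p+1}}{p+1}=kE_*+O(\e)$. Replacing $S$ by $W$ changes this integral by $O(\|\cI\|_{\dot H^{-1}}\|\rho\|+\|\rho\|^2)$. The remaining part of $E$ is $O(\int\bar R(W)W)=O(X)$, by \eqref{self}. So $|E-kE_*|\le CX$. Likewise,
\[
\int b\,\tg(u)\le C\sum_i\int bU_i^p+C\int|\rho|^{p+1}\le CX.
\]
Finally, $L^r\subset H^{-2}$ for $\max\{1,\frac{2n}{n+4}\}<r\le2$, and $\|U_i^p\|_r^2=C\lambda_i^{2n/r-n-2}$. As $r$ decreases to the lower end of this range, the exponent tends to $\min\{2,n-2\}>\sigma$. So for suitable $r$ and $\gamma$,
\[
\|\tg(u)\|_{H^{-2}}^2\le C\sum_i\|U_i^p\|_r^2+C\|\rho\|^{2p}\le CX^{1+\gamma}.
\]
Step 2 completes the proof.
\end{proof}

The second lemma holds for every $p>1$. It adapts the $\e$-regularity theory for a pure power \cite{GK,CDZ} to \eqref{f}.

\begin{lemma}\label{epsreg}
There are $\e_0,r_0,C>0$ such that, if $r\le r_0$ and $\Theta(\m(u(t_0))\,dx,\bar x,r)\le\e_0$, then $u\le Cr^{-2\beta}$ in $[t_0+2r^2,t_0+4r^2]\times B_{r/2}(\bar x)$.
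\end{lemma}

\begin{proof}
For $x_0\in B_r(\bar x)$ and $r^2\le T-t_0\le5r^2$, set $w(s,y)=(T-t)^\beta u(t,x_0+y\sqrt{T-t})$, where $s=-\log(T-t)\ge s_0=-\log(T-t_0)$. Let $\gamma_l=\beta(p-p_l)$, and let $\gamma_*=\gamma_{L-1}$, or $\gamma_*=1$ if $L=1$. With all integrals taken against $e^{-|y|^2/4}dy$, put $I=\frac12\int w^2$, $P=\int w^{p+1}$ and
\[
\mathcal E=\int\frac12|\nabla w|^2+\frac{\beta+e^{-s}}2w^2-\sum_l\frac{a_le^{-\gamma_ls}}{p_l+1}w^{p_l+1}.
\]
The equation for $w$ is the gradient flow of this time-dependent functional. Hence
\[
\mathcal E'\le Ce^{-\gamma_*s}(1+P),\qquad I'\ge-2\mathcal E+cP,\qquad P\ge cI^{\frac{p+1}2}.
\]
For a large constant $K$, the function $\mathcal H=\mathcal E-Ke^{-\gamma_*s}I$ therefore satisfies $\mathcal H'\le e^{-\gamma_*s}(2K\mathcal H+C)$. The hypothesis and H\"older's inequality give $\mathcal E(s_0)\le C\e_0^{2/(p+1)}$. So $\mathcal H\le\eta:=C(\e_0^{2/(p+1)}+r_0^{2\gamma_*})$ for $s\ge s_0$, and
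\[
I'\ge cI^{\frac{p+1}2}-C\eta(1+I).
\]
Since $I$ is finite for all $s\geq s_0$, we conclude that $I\le C\eta^{2/(p+1)}$ if $\eta$ is small.

On $[t_0+r^2,t_0+4r^2]\times\overline B_r(\bar x)$, let $\varrho=\min\{r-|x-\bar x|,(t-t_0-r^2)^{1/2}\}$. Let $(t_1,x_1)$ maximize $\varrho^{2\beta}u$, and write $u(t_1,x_1)=\ell^{-2\beta}$. Suppose that $\varrho(t_1,x_1)\ge2\ell$. Then $u\le C\ell^{-2\beta}$ on the backward cylinder of radius $\ell$ at $(t_1,x_1)$. Interior gradient estimates give $u(t_1,\cdot)\ge\frac12\ell^{-2\beta}$ on $B_{c\ell}(x_1)$. With $x_0=x_1$ and $T=t_1+\ell^2$, this means that $I\ge c$ at time $t_1$, which is false for small $\eta$. Hence $\varrho^{2\beta}u\le2^{2\beta}$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. 182, Longman, 1989.
\bibitem{BC} A. Bahri and J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, \emph{Comm. Pure Appl. Math.} 41 (1988).
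\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983).
\bibitem{B} F. Brock, Continuous rearrangement and symmetry of solutions of elliptic problems, \emph{Proc. Indian Acad. Sci. Math. Sci.} 110 (2000).
\bibitem{BJP} J. Busca, M. A. Jendoubi and P. Pol\'a\v cik, Convergence to equilibrium for semilinear parabolic problems in $\R^N$, \emph{Comm. Partial Differential Equations} 27 (2002).
\bibitem{CDZ} K.-S. Chou, S.-Z. Du and G.-F. Zheng, On partial regularity of the borderline solution of semilinear parabolic problems, \emph{Calc. Var. Partial Differential Equations} 30 (2007).
\bibitem{CDE} C. Cort\'azar, M. del Pino and M. Elgueta, The problem of uniqueness of the limit in a semilinear heat equation, \emph{Comm. Partial Differential Equations} 24 (1999).
\bibitem{CDM} C. Cort\'azar, M. del Pino and M. Musso, Green's function and infinite-time bubbling in the critical nonlinear heat equation, \emph{J. Eur. Math. Soc.} 22 (2020).
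\bibitem{DPG} J. D\'avila, M. del Pino and I. Guerra, Non-uniqueness of positive ground states of non-linear Schr\"odinger equations, \emph{Proc. Lond. Math. Soc.} 106 (2013).
\bibitem{DSW} B. Deng, L. Sun and J. Wei, Sharp quantitative estimates of Struwe's decomposition, \emph{Duke Math. J.} 174 (2025).
\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, Backward uniqueness for parabolic equations, \emph{Arch. Ration. Mech. Anal.} 169 (2003).
\bibitem{FP} E. Feireisl and H. Petzeltov\'a, Convergence to a ground state as a threshold phenomenon in nonlinear parabolic equations, \emph{Differential Integral Equations} 10 (1997).
\bibitem{FG} A. Figalli and F. Glaudo, On the sharp stability of critical points of the Sobolev inequality, \emph{Arch. Ration. Mech. Anal.} 237 (2020).
\bibitem{FoP} J. F\"oldes and P. Pol\'a\v cik, Convergence to a steady state for asymptotically autonomous semilinear heat equations on $\R^N$, \emph{J. Differential Equations} 251 (2011).
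\bibitem{GV} V. A. Galaktionov and J. L. V\'azquez, Continuation of blowup solutions of nonlinear heat equations in several space dimensions, \emph{Comm. Pure Appl. Math.} 50 (1997).
\bibitem{GK} Y. Giga and R. V. Kohn, Nondegeneracy of blowup for semilinear heat equations, \emph{Comm. Pure Appl. Math.} 42 (1989).
\bibitem{JS} R. L. Jerrard and H. M. Soner, Dynamics of Ginzburg--Landau vortices, \emph{Arch. Ration. Mech. Anal.} 142 (1998).
\bibitem{J} C. K. R. T. Jones, Asymptotic behaviour of a reaction-diffusion equation in higher space dimensions, \emph{Rocky Mountain J. Math.} 13 (1983).
\bibitem{KM} K. Kim and F. Merle, Rigidity results in multi-bubble dynamics for non-radial energy-critical heat equation, arXiv:2601.12517.
\bibitem{K} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Ration. Mech. Anal.} 105 (1989).
\bibitem{MN} Y. Miyamoto and Y. Naito, Fundamental properties and asymptotic shapes of the singular and classical radial solutions for supercritical semilinear elliptic equations, \emph{NoDEA Nonlinear Differential Equations Appl.} 27 (2020).
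\bibitem{P} P. Pol\'a\v cik, Large-time behavior of bounded radial solutions of parabolic equations on $\R^N$: Part II, convergence for initial data with a linearly stable limit at infinity, available on the author's web page.
\bibitem{R} D. Restrepo, Convergence of semilinear parabolic flows with general initial data, arXiv:2603.00748.
\bibitem{S} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, \emph{Math. Z.} 187 (1984).
\bibitem{WW} K. Wang and J. Wei, Refined blowup analysis and nonexistence of Type II blowups for an energy critical nonlinear heat equation, arXiv:2101.07186.
\end{thebibliography}

\end{document}
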